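\documentclass[12pt]{article}
\usepackage{amsmath, amscd, amssymb}

\newenvironment{proof}{{\bf Proof}:}{\hfill$\square$\vskip 5mm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}

\newcommand{\sr}{\rightarrow}
\newcommand{\tdl}{\bar{\Delta}}
\newcommand{\oo}{\otimes}
\newcommand{\dop}{\Delta^{op}}
\newcommand{\Cs}{C^{\#}}
\newcommand{\LL}{{\bf L}}
\newcommand{\RR}{{\bf R}}

\begin{document}

\begin{center}
{\Large\bf Local equivalences of simplicial radditive functors}\\
\vspace{3mm}
{Claude. Autonomous unpublished manuscript}
\end{center}
\tableofcontents
\parskip=0.1in

\section{Introduction}
The argument of this paper rests on one remark:

{\em A morphism from a coproduct of representable functors to a radditive functor is the same thing whether the coproduct is formed among presheaves or among radditive functors.}

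We use it to give a short proof of the main results of Voevodsky's paper \cite{V} in their original generality.

Fix a small category $C$ with finite coproducts. A presheaf of sets on $C$ is radditive if it turns finite coproducts, including the empty one, into products. Such presheaves form a category $Rad(C)$, and the filtered colimits of representable ones form a full subcategory $\Cs$. A set $E$ of morphisms in $\dop\Cs$ determines a class $cl_l(E)$ of $E$-local equivalences in $\dop Rad(C)$. The central theorem of \cite{V}, which is Theorem 3.51 there and Theorem \ref{main} here, is the equality
\begin{equation}
\label{eq1}
cl_l(E)\cap\dop\Cs=cl_{\tdl}(E\amalg Id_C).
\end{equation}
The right hand side is generated by simplicial homotopy equivalences and the morphisms $e\amalg Id_U$, for $e\in E$ and $U\in C$, under 2-out-of-3, diagonals and filtered colimits. Its purpose is the functoriality theorem, Theorem 4.19 there and Theorem \ref{funct} here: for an arbitrary functor $F:C\sr Rad(C')$ with extension $F^{rad}$,
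\begin{equation}
\label{eq2}
F^{rad}(E\amalg Id_C)\subset cl_l(E')\ \Longrightarrow\ F^{rad}(cl_l(E)\cap\dop\Cs)\subset cl_l(E').
\end{equation}

The difficulty is that objects of $\dop\Cs$ need not be cofibrant and that $\dop Rad(C)$ need not be left proper. We deal with it by writing down the bar resolution of an object $X$ by representable functors and forming its coproducts in two ways. In presheaves this gives a cofibrant object $QX$, and in radditive functors a cofibrant object $BX$. By the remark above, the two have the same mapping spaces into radditive objects. Each of them gives one inclusion in (\ref{eq1}). Since $Q$ commutes with section-wise homotopy colimits, local equivalences are stable under diagonals and filtered colimits. Since $BX\sr X$ lies in the right hand side of (\ref{eq1}), the other inclusion reduces to cofibrant objects, where localization turns a local equivalence into a simplicial homotopy equivalence.

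This makes most of the original proof unnecessary. In \cite{V} the case $E=\emptyset$ has to be established beforehand, first for simplicial sets and then for any $C$ (Theorems 2.23 and 3.21). The stability of $cl_l(E)$ is then obtained from homotopy colimits in $\Cs$ (Propositions 2.26 and 2.27), the wrapping functor (Theorem 3.22), telescopes (Lemma 3.29) and a five-part criterion proved by induction on skeleta (Proposition 3.28). Here the first two theorems are special cases of the final result, and the remaining steps are replaced by the one-paragraph proof of Theorem \ref{closed}. We take as known the projective model structures, which are needed to state the theorem, the small object argument, and the classical facts listed in Section \ref{facts}. No result of \cite{V} is assumed.

The closest later work is Lemma 2.10 of Bachmann and Hoyois \cite{BH}, an analog of (\ref{eq1}) for sifted colimits in an $\infty$-category. Its proof is short, but to obtain (\ref{eq2}) from it one needs three more things: the identification of the $\infty$-category presented by $\dop Rad(C)$ and of its sifted colimits (\cite{Bad}, \cite{Ber}, \cite[\S 5.5.9]{HTT}), the theory of accessible localizations \cite[\S 5.5.4]{HTT}, and a proof that $F^{rad}$ computes its derived functor on the non-cofibrant objects of $\dop\Cs$. For (\ref{eq1}) one must also return from coherent diagrams to strict ones. The proof below needs none of these inputs.

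The constructions we use are known. The functor $Q$ and its cofibrancy are due to Dugger \cite[Prop. 2.8]{D}. The formula for $B$ and the analog of Proposition \ref{res}(3) appear in \cite[\S 3.2]{V}, and the resulting comparison of mapping spaces is a part of the rigidification theorem of Badzioch and Bergner. Lemmas \ref{push} and \ref{cop} condense arguments of \cite[\S 2]{V}. Proposition \ref{loc} is Bousfield's construction \cite{Bou}, used as in \cite[Th. 3.50]{V}, and the deductions in the last section follow \cite[\S 4]{V}. What is new is the use of the pair $(Q,B)$ to bypass the steps listed above.

\section{Two lemmas on $\tdl$-closed classes}
In this section $D$ and $D'$ are categories with finite coproducts and filtered colimits, hence with all coproducts. A functor is called continuous if it preserves filtered colimits. We regard objects of $D$ as constant simplicial objects.

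For $X\in\dop D$ and a simplicial set $K$, the object $X\oo K$ has terms $\amalg_{K_n}X_n$. Homotopy is the equivalence relation on morphisms $X\sr Y$ generated by morphisms $X\oo\Delta^1\sr Y$. A morphism of the latter kind is a family $h_t:X_n\sr Y_n$, indexed by the maps $t:[n]\sr[1]$ in $\Delta$, such that $\theta^*h_t=h_{t\theta}\theta^*$ for all $\theta:[m]\sr[n]$. Consequently any functor, applied term-wise, preserves homotopy equivalences.

\begin{definition}
\label{defcl}
A class $W$ of morphisms in $\dop D$ is $\tdl$-closed if
\begin{enumerate}
\item it contains the homotopy equivalences,
\item it has the 2-out-of-3 property,
\item it contains the diagonal of any morphism of bisimplicial objects all of whose rows, or all of whose columns, are in $W$,
\item it contains any filtered colimit of its elements.
\end{enumerate}
The $\tdl$-closed class generated by $E$ is written $cl_{\tdl}(E)$.
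\end{definition}
Such a class is closed under transfinite compositions. Indeed, $X_0\sr X_\beta$ is in $W$ by induction on $\beta$, using the second condition at successor ordinals and the fourth at limit ordinals.

\begin{lemma}
\label{pre}
The preimage of a $\tdl$-closed class under a continuous functor $D\sr D'$ is $\tdl$-closed.
\end{lemma}
\begin{proof}
The functor preserves homotopy equivalences, compositions, diagonals and filtered colimits.
\end{proof}

A morphism $j:A\sr A'$ in $\dop D$ is a term-wise coprojection if each $j_m$ has the form $A_m\sr A_m\amalg N_m$. Its push-out along any $a:A\sr X$ exists and has terms $X_m\amalg N_m$. In particular we can form the cylinder $cyl(a)$ by attaching $A\oo\Delta^1$ to $X$ along the end $0$. The end $1$ gives a factorization
$$A\sr cyl(a)\sr X$$
of $a$ into a term-wise coprojection and a homotopy equivalence. The homotopy is induced by $\min:\Delta^1\times\Delta^1\sr\Delta^1$. For $j$ as above and $n\ge 0$ we can also form the morphism
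$$j^{(n)}:(A\oo\Delta^n)\amalg_{A\oo\partial\Delta^n}(A'\oo\partial\Delta^n)\sr A'\oo\Delta^n.$$
It is a term-wise coprojection, with complements $N_m\oo(\Delta^n_m\setminus\partial\Delta^n_m)$.

\begin{lemma}
\label{push}
Let $W$ be $\tdl$-closed and closed under finite coproducts, and let $j:A\sr A'$ be a term-wise coprojection in $W$. Then $W$ contains all push-outs of $j$ and all the morphisms $j^{(n)}$.
\end{lemma}
\begin{proof}
Let $a:A\sr X$ be a morphism. For $P=A$ or $P=A'$ consider the bisimplicial object $T(P)$ whose $m$-th column is $cyl(a_m)\amalg_{A_m}P_m$. Its $n$-th row is $X\amalg A^{\amalg n}\amalg P$. Taking diagonals we get a commutative square
$$
\begin{CD}
\Delta T(A) @>>> \Delta T(A')\\
@VVV @VVV\\
X @>>> X\amalg_A A'.
\end{CD}
$$
The upper arrow is in $W$, because on rows it is $Id\amalg j$. The vertical arrows are in $W$, because on columns they are the homotopy equivalences $cyl(a_m)\sr X_m$ and $cyl(a_m)\amalg N_m\sr X_m\amalg N_m$. So the lower arrow is in $W$.

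For a finite simplicial set $K$ we have $j\oo K\in W$, since it is the diagonal of a morphism whose rows are finite coproducts of copies of $j$. Now $j\oo\Delta^n$ is a push-out of $j\oo\partial\Delta^n$ followed by $j^{(n)}$, and therefore $j^{(n)}\in W$.
\end{proof}

\section{Simplicial radditive functors and presheaves}
\subsection{Standard facts}
\label{facts}
Let $Pre(C)$ be the category of presheaves of sets on $C$. We identify objects of $C$ with the presheaves they represent. The subcategory $Rad(C)$ is closed under filtered colimits, and its inclusion has a left adjoint $r$ \cite[Th. 1.39]{AR}. We write $\sqcup$ for coproducts in $Pre(C)$ and $\amalg$ for coproducts in $Rad(C)$; the latter extend the finite coproducts of $C$. The subcategory $\Cs$ is closed under filtered colimits \cite[Th. 6.1.8]{KS}. It is also closed under $\amalg$, since $colim\,U_i\amalg colim\,V_k=colim\,(U_i\amalg V_k)$ for filtered systems.

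For a simplicial presheaf $Y$ and a simplicial set $K$ put $Y^K(U)=Y(U)^K$. This is radditive when $Y$ is. In both $\dop Pre(C)$ and $\dop Rad(C)$ the mapping space $S(X,Y)$ has terms $Hom(X,Y^{\Delta^n})=Hom(X\oo\Delta^n,Y)$.

Both categories are simplicial model categories whose weak equivalences and fibrations are defined section-wise (\cite[II.4]{Q}; see also \cite[p. 314]{BK} and \cite[Prop. 5.5.9.1]{HTT}). The weak equivalences are called projective equivalences. Their class in $\dop Rad(C)$ is written $W_{proj}$, and the homotopy category of $\dop Rad(C)$ is written $H(C)$.

As in any simplicial model category, $j^{(n)}$ is a cofibration when $j$ is, and $A\sr cyl(a)$ is a cofibration when $a$ is a morphism of cofibrant objects. For fibrant $Y$ the functor $S(-,Y)$ takes cofibrant objects to Kan complexes, preserves weak equivalences between them, and computes on $\pi_0$ their morphisms to $Y$ in the homotopy category.

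All objects of $\dop Rad(C)$ are small. Hence for any set of morphisms $J$ the small object argument \cite[Th. 2.1.14]{Hov} factors every morphism, functorially, into a transfinite composition of push-outs of elements of $J$ and a morphism with the right lifting property for $J$. Applied to the morphisms $U\oo\partial\Delta^n\sr U\oo\Delta^n$, $U\in C$, it gives a cofibrant replacement functor $Cof$ with values in $\dop\Cs$.

We need three facts about simplicial sets.
\begin{enumerate}
\item[(S1)] The Bousfield--Kan functor $hocolim$ preserves object-wise weak equivalences. So does $holim$ on diagrams of Kan complexes \cite[XII.4.2, XI.5.6]{BK}.
\item[(S2)] There is a natural weak equivalence from $hocolim_I$ to $colim_I$ if $I$ is filtered, and from $hocolim_I$ to the diagonal if $I=\dop$ \cite[XII.3.5, XII.4.3]{BK}.
\item[(S3)] If both evaluation maps $K^{\Delta^1}\sr K$ are trivial fibrations then $K$ is a Kan complex \cite[IV.2.1]{GZ}.
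\end{enumerate}
By (S1) and (S2), projective equivalences form a $\tdl$-closed class.

\subsection{Resolution by representable functors}
In this subsection $\tdl$-closures are taken in $\dop\Cs$. A functor $\Cs\sr\dop\Cs$ is extended to $\dop\Cs$ by applying it term-wise and taking the diagonal.

\begin{lemma}
\label{dev}
Let $\alpha$ be a natural transformation between continuous functors $\Cs\sr\dop\Cs$ and let $W$ be $\tdl$-closed. If $\alpha_U\in W$ for all $U\in C$ then $\alpha_Z\in W$ for all $Z\in\dop\Cs$.
\end{lemma}
\begin{proof}
Pass from $C$ to $\Cs$ by filtered colimits, and from $\Cs$ to $\dop\Cs$ by diagonals.
\end{proof}

For a class $E$ in $\dop\Cs$ put $E\amalg Id_C=\{e\amalg Id_U: e\in E,\ U\in C\}$. It contains $E$, because $C$ has an initial object.

\begin{lemma}
\label{cop}
The class $W=cl_{\tdl}(E\amalg Id_C)$ is closed under finite coproducts. In particular this holds for $cl_{\tdl}(\emptyset)$.
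\end{lemma}
\begin{proof}
For $U\in C$ the preimage of $W$ under the continuous functor $(-)\amalg U$ is $\tdl$-closed and contains $E\amalg Id_C$. So $f\amalg Id_U\in W$ for all $f\in W$. Lemma \ref{dev} with $\alpha_Z=f\amalg Id_Z$ gives $f\amalg Id_Z\in W$ for all $Z\in\dop\Cs$. Finally $f\amalg g=(f\amalg Id)\circ(Id\amalg g)$.
\end{proof}

For a simplicial presheaf $X$ let $N(X)$ be the simplicial set whose $n$-simplices are the chains of morphisms of presheaves
$$\sigma=(U_0\sr\dots\sr U_n\sr X_n),\qquad U_i\in C.$$
A map $\theta:[m]\sr[n]$ sends $\sigma$ to $(U_{\theta(0)}\sr\dots\sr U_{\theta(m)}\sr X_m)$, the last arrow being obtained by composing with $\theta^*:X_n\sr X_m$. Define $QX$ and $BX=rQX$ by
$$(QX)_n=\bigsqcup_{\sigma\in N(X)_n}U_0\ \mbox{ in }Pre(C),\qquad (BX)_n=\coprod_{\sigma\in N(X)_n}U_0\ \mbox{ in }Rad(C),$$
where $\theta^*$ maps the summand $\sigma$ to the summand $\theta^*\sigma$ by $U_0\sr U_{\theta(0)}$. The object $BX$ lies in $\dop\Cs$. The compositions $U_0\sr X_n$ define a natural morphism $QX\sr X$ and, for radditive $X$, a natural morphism $BX\sr X$. Since
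$$(QX)_n=\bigsqcup_{U_0\sr\dots\sr U_n}U_0\times X_n(U_n),$$
the functor $Q$ commutes with colimits of presheaves and with products with simplicial sets. Note also that $QX$ is the diagonal of $[m]\mapsto Q(X_m)$, and likewise for $B$.

\begin{proposition}
\label{res}
For a simplicial presheaf $X$ one has:
\begin{enumerate}
\item $QX$ is cofibrant in $\dop Pre(C)$, and $QX\sr X$ is a projective equivalence,
\item $BX$ is cofibrant in $\dop Rad(C)$, and $S(BX,Y)=S(QX,Y)$ for all $Y\in\dop Rad(C)$,
\item if $X\in\dop\Cs$ then $BX\sr X$ is in $cl_{\tdl}(\emptyset)$, and hence in $W_{proj}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Filter $QX$ by the subobjects formed by the summands indexed by the skeleta of $N(X)$. The simplices which first appear in the $n$-skeleton are uniquely of the form $\theta^*\sigma$, with $\sigma$ a nondegenerate $n$-simplex and $\theta$ surjective. For such $\theta$ the map $U_0\sr U_{\theta(0)}$ is the identity. So the $n$-th stage is obtained from the preceding one by attaching, for each such $\sigma$, the cell $U_0\times\Delta^n$ along $U_0\times\partial\Delta^n$. Thus $QX$ is cofibrant.

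For $V\in C$ the simplicial set $Q(X_m)(V)$ is the nerve of the category of diagrams $V\sr U\sr X_m$ with $U\in C$. The diagrams with a given composition $x\in X_m(V)$ have an initial object, namely $V\stackrel{Id}{\sr}V\stackrel{x}{\sr}X_m$. Hence each $Q(X_m)\sr X_m$ is a projective equivalence, and so is the diagonal $QX\sr X$.

(2) Both assertions follow by adjunction, since trivial fibrations of radditive functors are trivial fibrations of presheaves.

(3) The restriction of $B$ to $\Cs$ is continuous, so by Lemma \ref{dev} we may assume that $X=U\in C$. The chains of identity morphisms give a section of $BU\sr U$. For $t:[n]\sr[1]$ and a chain $\sigma$ in $C/U$, let $\sigma^t$ be the chain in which each $U_i$ with $t(i)=1$ is replaced by the final object $U$. Let $h_t$ map the summand $\sigma$ to the summand $\sigma^t$, by the identity if $t(0)=0$ and by $U_0\sr U$ if $t(0)=1$. These maps form a homotopy from the identity to the composition $BU\sr U\sr BU$.
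\end{proof}

\subsection{Description of $E$-local equivalences}
The following definition is that of \cite[\S 3.3]{V}.
\begin{definition}
Let $E$ be a class of morphisms in $\dop Rad(C)$. A fibrant object $Y$ is $E$-local if $Hom_{H(C)}(e,Y^K)$ is bijective for all $e\in E$ and all simplicial sets $K$. The class $cl_l(E)$ consists of the morphisms $f$ such that $Hom_{H(C)}(f,Y)$ is bijective for all $E$-local $Y$.
\end{definition}
By the Yoneda lemma, $cl_l(\emptyset)=W_{proj}$, and an element of $cl_l(E)$ between $E$-local objects is an isomorphism in $H(C)$.

\begin{lemma}
\label{crit}
Let $f$ be a morphism and $Y$ a fibrant object of $\dop Rad(C)$. Then $Hom_{H(C)}(f,Y^K)$ is bijective for all $K$ if and only if $S(Qf,Y)$ is a weak equivalence.
\end{lemma}
\begin{proof}
By Proposition \ref{res}(1) neither condition changes when $f$ is replaced by $Cof(f)$, so we may assume that $f$ is in $\dop\Cs$. For $X\in\dop\Cs$ the other two parts of that proposition give natural bijections
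$$Hom_{H(C)}(X,Y^K)=\pi_0S(BX,Y^K)=\pi_0\big(S(QX,Y)^K\big).$$
A map of Kan complexes is a weak equivalence exactly when it is bijective on homotopy classes of maps from every $K$.
\end{proof}

\begin{theorem}
\label{closed}
For any class $E$ in $\dop Rad(C)$, the class $cl_l(E)$ is $\tdl$-closed in $\dop Rad(C)$.
\end{theorem}
\begin{proof}
For a fibrant $Y$ let $W_Y$ be the class of morphisms $f$ of simplicial presheaves such that $S(Qf,Y)$ is a weak equivalence. It has the 2-out-of-3 property and contains the projective equivalences. Section-wise homotopy colimits are built from colimits and products with simplicial sets, so that
$$S(Q\,hocolim\,X_i,\,Y)=S(hocolim\,QX_i,\,Y)=holim\,S(QX_i,Y).$$
By (S1) the class $W_Y$ is closed under homotopy colimits, and by (S2) it is then $\tdl$-closed. If $Y$ is $E$-local then so is every $Y^K$. Hence Lemma \ref{crit} identifies $cl_l(E)$ with the preimage, under the continuous inclusion $Rad(C)\sr Pre(C)$, of the intersection of the classes $W_Y$ for $E$-local $Y$.
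\end{proof}

\begin{proposition}
\label{loc}
Let $E$ be a set of morphisms in $\dop\Cs$ and let $W=cl_{\tdl}(E\amalg Id_C)$ in $\dop\Cs$. Every cofibrant $X\in\dop\Cs$ admits a morphism $X\sr LX$ in $W$, functorial in $X$, such that $LX$ is cofibrant and $E$-local.
\end{proposition}
\begin{proof}
Let $G$ be the set consisting of the two end inclusions $U\sr U\oo\Delta^1$ for each $U\in C$ and of the morphisms $BA\sr cyl(Be)$ for $e:A\sr A'$ in $E$. These are cofibrations and term-wise coprojections in $\dop\Cs$. They belong to $W$: the former are homotopy equivalences, and for the latter it suffices that $Be\in W$, which holds by Proposition \ref{res}(3). Let $X\sr LX\sr pt$ be the factorization given by the small object argument for
$$J=\{g^{(n)}: g\in G,\ n\ge 0\}.$$
Each stage of the construction is cofibrant and lies in $\dop\Cs$. By Lemmas \ref{cop} and \ref{push}, $W$ contains $J$ and the push-outs of its elements. Therefore it contains the transfinite composition $X\sr LX$.

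The right lifting property for $J$ says that $S(g,LX)$ is a trivial fibration for all $g\in G$. For the end inclusions this shows, by (S3), that $LX$ is fibrant. For the other elements of $G$ it shows that $S(Be,LX)=S(Qe,LX)$ is a weak equivalence, because $cyl(Be)\sr BA'$ is a homotopy equivalence. By Lemma \ref{crit}, $LX$ is $E$-local.
\end{proof}

\begin{theorem}
\label{main}
For any set $E$ of morphisms in $\dop\Cs$,
$$cl_l(E)\cap\dop\Cs=cl_{\tdl}(E\amalg Id_C),$$
the closure being formed in $\dop\Cs$.
\end{theorem}
\begin{proof}
Denote the right hand side by $W$.

``$\supset$'' By Theorem \ref{closed} it suffices to show that $e\amalg Id_U\in cl_l(E)$ for $e\in E$ and $U\in C$. By Proposition \ref{res}(3) and Lemma \ref{cop} for $cl_{\tdl}(\emptyset)$, this morphism is isomorphic in $H(C)$ to the morphism of cofibrant objects $Be\amalg Id_U$. For $E$-local $Y$ the map $S(Be\amalg Id_U,Y)=S(Be,Y)\times Id_{Y(U)}$ is bijective on $\pi_0$, as required.

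``$\subset$'' Let $f:X\sr X'$ be in $cl_l(E)\cap\dop\Cs$. In the diagram
$$
\begin{CD}
X @<<< BX @>>> LBX\\
@VfVV @VVV @VVLBfV\\
X' @<<< BX' @>>> LBX'
\end{CD}
$$
the horizontal arrows are in $W$, and hence in $cl_l(E)$. So $LBf$ is an element of $cl_l(E)$ between $E$-local objects, and is invertible in $H(C)$. These objects are fibrant and cofibrant, so $LBf$ is a homotopy equivalence. Thus $LBf\in W$, and $f\in W$ by 2-out-of-3.
\end{proof}

\begin{cor}
\label{main2}
For $E$ as in the theorem,
$$cl_l(E)=cl_{\tdl}((E\amalg Id_C)\cup W_{proj}),$$
the closure being formed in $\dop Rad(C)$.
\end{cor}
\begin{proof}
The inclusion ``$\supset$'' follows from Theorems \ref{closed} and \ref{main}. If $f\in cl_l(E)$ then $Cof(f)$ lies in the right hand side by Theorem \ref{main} and Lemma \ref{pre} for the inclusion of $\Cs$. By 2-out-of-3 so does $f$.
\end{proof}

\section{Functoriality}
Let $C'$ be another small category with finite coproducts and $F:C\sr Rad(C')$ any functor. Its colimit-preserving extension $F^*:Pre(C)\sr Pre(C')$ restricts to a continuous functor $F^{rad}:\Cs\sr Rad(C')$. Up to isomorphism, every continuous functor $\Cs\sr Rad(C')$ arises in this way.

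\begin{theorem}
\label{funct}
Let $E$ and $E'$ be sets of morphisms in $\dop\Cs$ and $\dop Rad(C')$ respectively. If $F^{rad}(E\amalg Id_C)\subset cl_l(E')$ then
$$F^{rad}(cl_l(E)\cap\dop\Cs)\subset cl_l(E').$$
\end{theorem}
\begin{proof}
The preimage of $cl_l(E')$ under $F^{rad}$ contains $E\amalg Id_C$, and it is $\tdl$-closed by Theorem \ref{closed} and Lemma \ref{pre}. Apply Theorem \ref{main}.
\end{proof}

Taking $E=E'=\emptyset$ gives the following.
\begin{cor}
\label{proj}
Every continuous functor $\Cs\sr Rad(C')$, applied term-wise, preserves projective equivalences.
\end{cor}
When $C$ and $C'$ are the category of finite sets, this says that continuous functors from sets to sets preserve weak equivalences of simplicial sets.

By Corollary \ref{proj}, $F^{rad}\circ Cof$ induces a functor $\LL F^{rad}:H(C)\sr H(C')$. For any set $E$ in $\dop Rad(C)$, Proposition \ref{loc} applied to $Cof(E)$, together with Theorem \ref{main}, shows that the $E$-local objects form a reflective subcategory of $H(C)$. The reflection inverts exactly $cl_l(E)$, so the localization $H(C,E)=H(C)[cl_l(E)^{-1}]$ exists. Under the hypothesis of Theorem \ref{funct} we have $\LL F^{rad}(cl_l(E))\subset cl_l(E')$, and we obtain a functor $H(C,E)\sr H(C',E')$.

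Suppose finally that $F:C\sr C'$ preserves finite coproducts. Then $F_{rad}(X)=X\circ F$ is a continuous functor $Rad(C')\sr Rad(C)$ which preserves projective equivalences and fibrations. Its left adjoint $rF^*$ agrees with $F^{rad}$ on $\Cs$. This Quillen pair gives adjoint functors $\LL F^{rad}$ and $\RR F_{rad}$ between $H(C)$ and $H(C')$.

\begin{theorem}
\label{adj}
Let $F:C\sr C'$ preserve finite coproducts, and let $E$ and $E'$ be sets of morphisms in $\dop\Cs$ and $\dop(C')^{\#}$ such that
$$F^{rad}(E\amalg Id_C)\subset cl_l(E'),\qquad F_{rad}(E'\amalg Id_{C'})\subset cl_l(E).$$
Then
$$F^{rad}(cl_l(E)\cap\dop\Cs)\subset cl_l(E'),\qquad F_{rad}(cl_l(E'))\subset cl_l(E),$$
and $\LL F^{rad}$, $\RR F_{rad}$ induce adjoint functors between $H(C,E)$ and $H(C',E')$.
\end{theorem}
\begin{proof}
The first inclusion is Theorem \ref{funct}. The preimage of $cl_l(E)$ under $F_{rad}$ is $\tdl$-closed and contains $E'\amalg Id_{C'}$ and $W_{proj}$, so it contains $cl_l(E')$ by Corollary \ref{main2}. Both derived functors therefore pass to the localizations, and so do the unit and counit of their adjunction.
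\end{proof}

\end{document}
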